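\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thrm]{Remark}
\newtheorem{df}[thrm]{Definition}

\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\NS}{NS_{\omega_1}}
\newcommand{\cf}{\operatorname{cf}}

\begin{document}

\title{Regular subalgebras of $\mathcal{P}(\omega_1)/\NS$, with CH}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a class of semi-proper iterations, not all of them
$\omega$-semi-proper, adds no countable sequences of ordinals. From an
inaccessible limit of Woodin cardinals we obtain a model of the Continuum
Hypothesis in which every subset of $\mathcal{P}(\omega_1)/\NS$ of size
$\aleph_1$ lies in a regular subalgebra of size $\aleph_1$. The principle
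that we force implies both of the bounding principles which Larson and Shelah
proved consistent with CH, and it refutes club guessing. If there is a
measurable cardinal, these cofinally many regular subalgebras cannot be
improved to stationarily many.
\end{abstract}

\section{Introduction}

Let $\mathbb{B}$ be the Boolean algebra $\mathcal{P}(\omega_1)/\NS$. A
subalgebra is \emph{regular} if its maximal antichains are maximal in
$\mathbb{B}$. As in \cite{LS}, \emph{Bounding} says that each
$f\colon\omega_1\to\omega_1$ is dominated on a club by the canonical function
of some ordinal below $\omega_2$. It follows from the saturation of $\NS$.
Strong hypotheses on $\mathbb{B}$ tend to refute CH. Shelah showed that
$\aleph_1$-density does so, and Woodin showed that saturation does so if there
is a measurable cardinal (see \cite{W}). Larson and Shelah \cite{LS} proved an
iteration theorem from which they deduced that CH is consistent with Bounding,
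and with a version for universally Baire sets called Suslin Bounding. Earlier,
Shelah \cite{Sh253} had obtained CH with $\mathbb{B}$ equal to a Levy algebra
below a stationary set, using the complement of that set to avoid adding reals.

We consider a stronger principle, which again concerns all of $\omega_1$.
Order $\lambda^{<\omega}$ by extension. A function $h\colon\omega\to\lambda$
\emph{meets} $D\subseteq\lambda^{<\omega}$ if some $h\res n$ is in $D$. For
$\tau\subseteq\lambda^{<\omega}\times\omega_1$, put
$\tau[h]=\{\xi:\exists n\,(h\res n,\xi)\in\tau\}$. \emph{Generic Bounding} is
the statement that for each sequence $\langle x_\delta:\delta<\omega_1\rangle$
with $x_\delta\subseteq\delta$ there are
$\tau\subseteq\omega_1^{<\omega}\times\omega_1$ and functions
$h_\delta\colon\omega\to\delta$ $(0<\delta<\omega_1)$ such that
\begin{enumerate}
\item[(G1)] for each dense open $D\subseteq\omega_1^{<\omega}$, $h_\delta$
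meets $D$ for club many $\delta$;
\item[(G2)] $x_\delta=\tau[h_\delta]\cap\delta$ for club many $\delta$.
\end{enumerate}
Condition (G1) is essentially Woodin's $\diamondsuit^+(\omega_1^{<\omega})$
\cite{W}.

Our main result, Theorem \ref{con}, is that Generic Bounding can be forced
together with CH from an inaccessible limit of Woodin cardinals. Generic
Bounding implies that every subset of $\mathbb{B}$ of size $\aleph_1$ lies in
a regular subalgebra of size $\aleph_1$. It also implies Bounding and, with CH,
Suslin Bounding. From a supercompact cardinal we can have $\NS$ presaturated
as well. Our large cardinal hypothesis is stronger than the one used in
\cite{LS} for Bounding, which is optimal for that statement \cite{DD}.

The iterations of \cite{LS} cannot be used here. They are
$\alpha$-semi-proper for every countable $\alpha$, so they preserve club
guessing sequences, whereas Generic Bounding implies that there are none. We
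prove an iteration theorem (Theorem \ref{main}) in which conditions need to be
semi-generic only for special towers of models. At a limit, such a tower uses
a subsequence which diagonalizes a selective ultrafilter over the next model.
The gaps in this subsequence leave room to keep the functions $h_\delta$
generic. The theorem also allows iterands with no description in the ground
model.

We take from \cite{LS} the plan of enlarging a countable model while a tower
is built above it, and from Chapters V and X of \cite{Shf} the fusion
arguments. For proper forcing, weak forms of $\alpha$-properness are used to
avoid adding reals in \cite{Sh656,EN,ALM}. Our good models are modelled on the
$f$-slim models of Lietz \cite{Li1,Li2}, whose iterations add reals. The
enlargements come from Neeman's genericity iterations.

The natural next step would be to have stationarily many regular subalgebras
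of size $\aleph_1$, which implies saturation. By Woodin's theorem this
contradicts CH when there is a measurable cardinal (Corollary \ref{sharp}). We
do not settle whether CH is consistent with saturation in the absence of such
cardinals.

\section{Skolem Hulls}

Throughout, $\chi$ is a large regular cardinal. In particular $H(\chi)$
contains some $V_\theta$ which satisfies a large finite fragment of ZFC and
contains the objects under discussion. For countable $N\prec H(\chi)$ we write
$\delta_N=N\cap\omega_1$. If $a$ belongs to some set in $N$, then
$$N(a)=\{F(a):F\in N\text{ is a function and }a\in\operatorname{dom}F\}$$
is a countable elementary submodel including $N\cup\{a\}$. For $\lambda\in N$,
a function $h\colon\omega\to\lambda$ is \emph{generic over} $N$ if it meets
$D\cap N$ for each dense open $D\subseteq\lambda^{<\omega}$ in $N$.

\begin{lem}\label{meet}
Let $h\colon\omega\to\lambda$ be generic over $N$, let $P\in N$ be a forcing,
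and let $\dot D\in N$ name a dense open subset of $\lambda^{<\omega}$. Then
each $p\in P\cap N$ has an extension in $N$ forcing some initial segment of
$h$ into $\dot D$. The same holds if $N$ is a generic extension of the
transitive collapse of a countable elementary submodel.
\end{lem}

\begin{proof}
The set of $s$ which some extension of $p$ forces into $\dot D$ is dense open
and belongs to $N$.
\end{proof}

\begin{lem}\label{measure}
Let $\mu$ be a $|V_\nu|^+$-complete ultrafilter, with $\nu,\mu\in N$, and let
$a\in\bigcap(\mu\cap N)$. Then $N(a)\cap V_\nu=N\cap V_\nu$.
\end{lem}

\begin{proof}
Suppose that $F\in N$ and $F(a)\in V_\nu$. Partition the underlying set of
$\mu$ by the value of $F$, with one further piece where $F$ has no value in
$V_\nu$. The piece in $\mu$ belongs to $N$, so it contains $a$. Hence
$F(a)\in N$.
\end{proof}

The next statement combines Neeman's genericity iteration
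(\cite{N1}, \cite[Section 7]{N2}) with the Martin--Steel theorem on realizable
branches (\cite{MS}, \cite[Section 2]{N2}).

\begin{thrm}\label{neeman}
Let $\pi\colon P\to V_\theta$ be elementary, with $P$ countable and
transitive. Suppose that $\bar\nu<\bar\lambda$, that $\bar\lambda$ is Woodin
in $P$, and that $y\subseteq\omega$. Then there is an iteration tree of length
$\omega$ on $P$, based on $V^P_{\bar\lambda}$ and with critical points above
$\bar\nu$, having a cofinal branch $b$ such that
\begin{enumerate}
\item there is an elementary $\sigma\colon P_b\to V_\theta$ with
$\sigma\circ j_b=\pi$;
\item $y$ belongs to a generic extension of $P_b$ by
$j_b(\bar\lambda)^{<\omega}$.
\end{enumerate}
\end{thrm}

We need this enlargement to be made from measures, so that its finite pieces
can also be applied to smaller models.

\begin{lem}\label{absorb}
Let $\lambda$ be Woodin, $\nu<\lambda$ and $y\subseteq\omega$. Let
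$N\prec H(\chi)$ be countable with $\nu,\lambda\in N$. Then there are
$a_l\in V_\lambda$ and $|V_\nu|^+$-complete ultrafilters $\mu_l\in N$
$(l<\omega)$ such that $a_l\in\bigcap(\mu_l\cap N)$ and the following hold.
The models $N(a_l)$ increase. If $N'$ is their union, then $y$ belongs to a
generic extension of the transitive collapse of $N'$ by the image of
$\lambda^{<\omega}$.
\end{lem}

\begin{proof}
Take $\theta\in N$, and let $\pi\colon P\to V_\theta$ invert the collapse of
$N\cap V_\theta$. Apply Theorem \ref{neeman} to the preimages of $|V_\nu|$ and
$\lambda$, and let $X$ be the range of $\sigma$. Enumerate $X\cap V_\lambda$
in type $\omega$, and let $a_l$ be the sequence of the first $l$ entries.

Write $a_l=\sigma(j_{n,b}(z))$, with $n\in b$ and $z\in P_n$. A finite
iteration tree on $P$ is internal to $P$, so
$$\bar\mu=\{A\in P:A\subseteq V^P_{\bar\lambda}\text{ and }z\in j_{0,n}(A)\}$$
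belongs to $P$. Then $\mu_l=\pi(\bar\mu)$ is $|V_\nu|^+$-complete, and
$a_l\in\sigma(j_b(A))=\pi(A)$ for all $A\in\bar\mu$.

Every element of $P_b$ has the form $j_b(F)(z)$ with $F\in P$ and
$z\in j_b(V^P_{\bar\lambda})$, so $X\subseteq N'$. Conversely, if $F\in N$ and
$F(a_l)\in V_{\lambda+1}$, we may take $F\in N\cap V_\theta\subseteq X$, so
$F(a_l)\in X$. Thus $N'\cap V_{\lambda+1}=X\cap V_{\lambda+1}$. The generic
given by Theorem \ref{neeman} is therefore generic over the collapse of $N'$,
and that collapse contains a name for $y$.
\end{proof}

\section{A class of $(\omega,\infty)$-distributive iterations}

In this section and the next we assume CH and fix a selective ultrafilter
$\U$ on $\omega$. It has the following standard properties, which persist in
any extension with no new reals.
\begin{enumerate}
\item[(U1)] For each countable subset of $\U$, some $T\in\U$ is almost
contained in all of its members.
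\item[(U2)] Given $Y_F\in\U$ for finite $F\subseteq\omega$, there is $Y\in\U$
such that $l\in Y_F$ whenever $k<l$ are in $Y$ and $F\subseteq k+1$.
\end{enumerate}
We write \emph{distributive} for $(\omega,\infty)$-distributive, and
$\omega_1$ always means $\omega_1^V$.

\begin{df}
A \emph{guessing iteration} $\bar B$ consists of complete Boolean algebras
$B_\rho$ $(\rho\le\kappa)$, nonzero ordinals $\lambda_\rho$ and names
$\dot c_\rho$ $(\rho<\kappa)$ such that
\begin{enumerate}
\item[(a)] $B_0$ is trivial, and $B_i$ is a complete subalgebra of $B_j$ for
$i<j$;
\item[(b)] for limit $\beta$, $B_\beta$ is the completion of the inverse limit
if $\cf\beta=\omega$, and of the direct limit otherwise;
\item[(c)] $\dot c_\rho$ is a $B_{\rho+1}$-name for a function from $\omega_1$
to $\lambda_\rho^\omega$.
\end{enumerate}
\end{df}

We write $G_i$ for the generic filter on $B_i$, and $p\res i$ for the
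projection of $p$ to $B_i$. Conditions of $B_j/G_i$ are represented by those
$p\in B_j$ with $p\res i\in G_i$.

\begin{df}
A \emph{model at stage} $i$ is a countable $N\prec H(\chi)^{V[G_i]}$
containing $\bar B$, $\U$, $i$ and $G_i$. It is \emph{good} if
$c_\rho(\delta_N)$ is generic over $N$ for every $\rho\in N\cap i$. For
$j\in N\setminus i$, we say that $G_j$ \emph{respects} $N$ if
$N[G_j]\cap\omega_1=\delta_N$ and $N[G_j]$ is good. A condition respects $N$
if it forces that $G_j$ does.
\end{df}

\begin{df}\label{towers}
The \emph{towers} at stage $i$ are the sets of models at stage $i$ generated
by the following rules. Each tower $t$ is a countable chain under inclusion,
with a least member $\min t$ and a greatest member $\max t$.
\begin{enumerate}
\item[(a)] If $K$ is a model, then $\{K\}$ is a tower.
\item[(b)] If $t,t'$ are towers and $t\in\min t'$, then $t\cup t'$ is a tower.
\item[(c)] A \emph{stack} is a sequence $\langle t_k:k\in Z\rangle$ of towers,
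where $Z\in\U$ and $t_k\in\min t_l$ for $k<l$ in $Z$. Its \emph{union} is the
model $N=\bigcup_{k\in Z}\max t_k$. Suppose that $K$ is a model containing the
stack. Suppose that $T\subseteq Z$ is infinite, that $\min T=\min Z$, and that
$T$ is almost contained in every member of $\U\cap K$. Then
$\{N,K\}\cup\bigcup_{k\in T}t_k$ is a tower.
\end{enumerate}
A tower is given together with its derivation, and when we say that it belongs
to a model we mean that the derivation does too. The \emph{rank} of a tower is
$0$ in case (a). Otherwise it is the least ordinal above the ranks of $t,t'$,
or of all the $t_k$ $(k\in Z)$. A tower is \emph{good} if its members are, and
it is \emph{respected} if its members are.
\end{df}

Every model occurring in the derivation of $t$ includes $\min t$ and is
included in $\max t$. In case (c), any set in $K$ which includes $T$ and is
contained in $\omega$ belongs to $\U$.

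We call $B_j/G_i$ \emph{$\alpha$-tower-proper} if, for every good tower $t$ at
stage $i$ of rank at most $\alpha$, with $j\in\min t$, every condition in
$\min t$ has an extension respecting $t$. It is \emph{tower-proper} if this
holds for all $\alpha$.

\begin{df}
An \emph{$i$-system} is a triple $s=(M,g,\bar h)$ such that
\begin{enumerate}
\item $M$ is a model at stage $0$ with $i\in M$, and $g\subseteq B_i\cap M$ is
an $M$-generic filter;
\item $\bar h=\langle h_\rho:\rho\in M\cap i\rangle$, where
$h_\rho\colon\omega\to M\cap\lambda_\rho$;
\item for each $\rho\in M\cap i$ and each $B_i$-name $\dot D\in M$ for a dense
open subset of $\lambda_\rho^{<\omega}$, some member of $g$ forces some
initial segment of $h_\rho$ into $\dot D$.
\end{enumerate}
The filter $G_i$ \emph{realizes} $s$ if $g\subseteq G_i$ and
$c_\rho(\delta_M)=h_\rho$ for all $\rho\in M\cap i$. A $j$-system
$s'=(M',g',\bar h')$ \emph{extends} $s$ if $M\subseteq M'$,
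$\delta_M=\delta_{M'}$, $g\subseteq g'$ and $\bar h\subseteq\bar h'$.
\end{df}

\begin{thrm}\label{main}
Assume CH. Let $\bar B$ be a guessing iteration and let $\beta\le\kappa$.
Suppose that the following hold for each $\rho<\beta$ for which $B_\rho$ is
distributive.
\begin{enumerate}
\item\label{cone} $B_{\rho+1}$ adds a map from $\omega_1$ onto $B_\rho$.
\item\label{ctwo} $B_{\rho+1}/G_\rho$ is forced to be tower-proper.
\item\label{cthree} Let $s=(M,g,\bar h)$ be a $\rho$-system, let
$p\in M\cap B_{\rho+1}$ with $p\res\rho\in g$, and let $N$ be a model at stage
$0$ containing $s$. Then there is a $(\rho+1)$-system $s'=(M',g',\bar h')$
extending $s$, with $p\in g'$, such that whenever $G_\rho$ realizes $s$ and
respects $N$, some condition in $B_{\rho+1}/G_\rho$ forces that $G_{\rho+1}$
realizes $s'$.
\end{enumerate}
Then $B_\beta$ is distributive, and $B_\beta/G_i$ is forced to be tower-proper
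for every $i\le\beta$. In particular $B_\beta$ is semi-proper, and it forces
that every element of $H(\chi)^{V[G_\beta]}$ belongs to a good model.
\end{thrm}

\begin{remark}
If every $\lambda_\rho$ is $1$, then all models are good. Condition
\ref{ctwo} then follows from $\alpha$-semi-properness for all countable
$\alpha$. Indeed, the models in the derivation of a tower, other than the
unions of stacks, form a sequence in which each model contains the sequence
of its predecessors. Condition \ref{cthree} is an abstract form of the
end-extension hypothesis in \cite[Theorem 3.2]{LS}, applied once for each
countable ordinal in $N$. In this way the iterations of that theorem, over a
ground model of CH, fall under Theorem \ref{main}.
\end{remark}

\section{Proof of Theorem \ref{main}}

The proof is by induction on $\beta$. So we assume that $B_i$ is distributive
for $i<\beta$, and that $B_j/G_i$ is tower-proper for $i\le j<\beta$. We first
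prove tower-properness at $\beta$ (Lemma \ref{limit}), and then distributivity
(Lemma \ref{systems}). Lemmas \ref{lift}--\ref{stack} use only the
distributivity of the stages at which towers are formed.

\subsection{Limits}

We recall some standard facts about iterations of complete Boolean algebras;
see \cite{VAS}. For limit $j$, call $p\in B_j$ \emph{basic} if either
$\cf j=\omega$ and $p=\bigwedge_{k<j}p\res k$, or $\cf j>\omega$ and $p\in B_k$
for some $k<j$. The following hold in $V[G_i]$ when $B_i$ is distributive.
\begin{enumerate}
\item[(F1)] If $q\in B_k/G_i$ forces that $\dot r$ is a condition in
$B_j/G_k$, then some $q'\in B_j/G_i$ with $q'\res k=q$ forces $\dot r\in G_j$.
\item[(F2)] If $i\le i_0<i_1<\dots<j$, $q_n\in B_{i_n}/G_i$ and
$q_{n+1}\res i_n=q_n$, then the $q_n$ have a lower bound in $B_j/G_i$.
\item[(F3)] For limit $j>i$, the basic conditions are dense in $B_j/G_i$.
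Suppose that $p$ is basic, that $i_0<i_1<\dots<j$, and that
$p\res i_n\in G_j$ for all $n$. If $\sup_n i_n=j$, or if $p\in B_{i_n}$ for
some $n$, then $p\in G_j$.
\end{enumerate}
For (F2), note that a sequence of representatives of the $q_n$ lies in $V$,
and that one member of $G_i$ witnesses all the equations. So the inverse limit
at $\sup_n i_n$ supplies a lower bound.

\subsection{Semi-generics for towers}

A model cannot express that its members are elementary in $H(\chi)$. However,
``$t$ is good'' and ``$q$ respects $t$'' refer to the members of $t$ only as
countable sets, and so we can apply elementarity to these statements.

\begin{lem}\label{lift}
Let $t$ be a tower at stage $i$, where $B_i$ is distributive.
\begin{enumerate}
\item Suppose that $j\in\min t$, $j\ge i$, $B_j$ is distributive, and
$K[G_j]\cap\omega_1=\delta_K$ for all $K\in t$. Then
$t[G_j]=\{K[G_j]:K\in t\}$ is a tower at stage $j$.
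\item Suppose that $a$ belongs to some set in $\min t$, and that
$K(a)\cap\omega_1=\delta_K$ for all $K$ in the derivation of $t$. Then
$t(a)=\{K(a):K\in t\}$ is a tower.
\end{enumerate}
In neither case does the rank increase.
\end{lem}

\begin{proof}
We transform the derivation by recursion. The new derivation is definable from
the old one together with $G_j$ or $a$, so the membership requirements are
preserved. Only rule (c) needs comment. By CH and the absence of new reals,
$K[G_j]$ and $K(a)$ have the same subsets of $\omega$ as $K$. This suffices for
the second part. For the first, replace $Z$ by
$$Z'=\{k\in Z:K'[G_j]\cap\omega_1=\delta_{K'}\text{ for all }K'\in t_k\}.$$
This set is in $K[G_j]$, hence in $K$, and it includes $T$. So $Z'\in\U$, and
$\langle t_k[G_j]:k\in Z'\rangle$ is a stack in $K[G_j]$ with union $N[G_j]$.
\end{proof}

\begin{lem}\label{twostep}
Let $i\le k\le j$, with $B_k$ distributive. Suppose that $B_k/G_i$ is
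$\alpha$-tower-proper and forces $B_j/G_k$ to be so. If $t$ is a good tower of
rank at most $\alpha$ and $k,j\in\min t$, then each $p\in B_j/G_i$ in $\min t$
has an extension respecting $t$.
\end{lem}

\begin{proof}
Take $q\le p\res k$ respecting $t$. By Lemma \ref{lift}, $q$ forces that
$t[G_k]$ is a good tower of rank at most $\alpha$, and hence that some
extension of $p$ in $B_j/G_k$ respects it. Apply (F1).
\end{proof}

\begin{remark}\label{finite}
Suppose that $B_j/G_i$ is $\gamma$-tower-proper for all $\gamma<\alpha$. Let
$t_0,\dots,t_n$ be good towers of rank below $\alpha$, each belonging to the
least member of the next, with $p,j\in\min t_0$. Then some $q\le p$ respects
all of them: extend $n+1$ times, choosing each extension but the last inside
the least member of the next tower. By elementarity, $q$ can be found in any
model containing these towers.
\end{remark}

\begin{lem}\label{stack}
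Let $\alpha>0$, and suppose that $B_j/G_i$ is $\gamma$-tower-proper for all
$\gamma<\alpha$. Suppose also that the following holds.
\begin{itemize}
\item[$(S_\alpha)$] Let $\langle t_k:k\in Z\rangle$ be a stack of good towers
of rank below $\alpha$, with good union $N$. Let $p\in B_j/G_i$, with
$p,j\in\min t_k$ for all $k$. Then there are $q\le p$ and $Y\in\U$,
$Y\subseteq Z$, such that $q$ respects $N$ and each $t_k$ $(k\in Y)$.
\end{itemize}
Then $B_j/G_i$ is $\alpha$-tower-proper.
\end{lem}

\begin{proof}
Let $t$ be good of rank $\alpha$, with $p,j\in\min t$. If $t$ comes from rule
(b), use Remark \ref{finite}. So let $t$ come from
$\langle t_k:k\in Z\rangle$, $N$, $K$ and $T$ by rule (c). The set $Z_0$ of
$k\in Z$ for which $t_k$ is good is in $K$ and includes $T$, so $Z_0\in\U$.

For each finite $F\subseteq Z_0$, take $p_F\le p$ in $N$ respecting each $t_k$
$(k\in F)$. Apply $(S_\alpha)$ to $p_F$ and a tail of the stack indexed by
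$Z_0$, obtaining $q_F$ and $Y_F$. By elementarity we may choose the family of
all $(q_F,Y_F)$ in $K$, and then $Y\in\U\cap K$ as in (U2).

Fix $k\in T$ with $T\setminus k\subseteq Y$, and let $F=T\cap(k+1)$. Then
$T\setminus F\subseteq Y_F$. So $q_F$ respects $N$ and every $t_l$ $(l\in T)$.
Since $q_F\in K$, it has an extension respecting $K$ as well.
\end{proof}

\begin{lem}\label{limit}
For each $i\le\beta$, $B_\beta/G_i$ is forced to be tower-proper.
\end{lem}

\begin{proof}
The case $i=\beta$ is trivial. For successor $\beta$, use Condition \ref{ctwo}
and Lemma \ref{twostep}. Let $\beta$ be a limit. We prove
$\alpha$-tower-properness by induction on $\alpha$, for all $i<\beta$ at once.

Work in $V[G_i]$. Suppose that $\omega_1<\cf\beta\le|B_j|$ for some
$j\in[i,\beta)$, and take the least such $j$. Then $j+1$ belongs to every model
containing $\beta$, and $\cf\beta\le\omega_1$ in $V[G_{j+1}]$ by Condition
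\ref{cone}. By Lemma \ref{twostep} it is therefore enough to treat the case in
which $\cf\beta\le\omega_1$, or $\cf\beta>|B_j|$ for all $j<\beta$.

Let $N$ be a good model containing $\beta$ and a condition $p$. In the case
just described,
\begin{equation}\label{sup}
\sup(N[G_j]\cap\beta)=\sup(N\cap\beta)
\end{equation}
whenever $j\in N\cap[i,\beta)$ and $G_j$ respects $N$. For
$\cf\beta\le\omega_1$ this holds because $N$ contains a cofinal map from
$\omega_1$ to $\beta$. Otherwise each $B_j/G_i$-name in $N$ for an ordinal
below $\beta$ has a bound in $N\cap\beta$. Fix $i=i_0<i_1<\cdots$ cofinal in
$N\cap\beta$, with each $i_n\in N$.

A \emph{task} is a triple $(\dot\xi,\dot\rho,\dot D)\in N$ of
$B_\beta/G_i$-names for an ordinal below $\omega_1$, an ordinal below $\beta$,
and a dense open subset of $\lambda_{\dot\rho}^{<\omega}$. List the tasks in
type $\omega$ so that each occurs infinitely often. Suppose that $G_{i_n}$
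respects $N$. A condition in $N[G_{i_n}]\cap B_\beta/G_{i_n}$ \emph{performs}
the $n$th task if it is basic, it decides $\dot\xi$ and $\dot\rho$, and, in
case the value $\rho$ is below $i_n$, it forces an initial segment of
$c_\rho(\delta_N)$ into $\dot D$. By Lemma \ref{meet}, each condition in
$N[G_{i_n}]$ has an extension which does this.

We shall construct $q_n\in B_{i_n}/G_i$ and names for conditions $p_n$, with
$q_0=1$ and $p_0=p$, such that
\begin{enumerate}
\item[(i)] $q_{n+1}\res i_n=q_n$, and $q_n$ respects $N$;
\item[(ii)] $q_n$ forces that $p_n\in N[G_{i_n}]\cap B_\beta/G_{i_n}$;
\item[(iii)] $q_n$ forces that $p_{n+1}$, which is determined by $G_{i_n}$,
extends $p_n$ and performs the $n$th task.
\end{enumerate}
Suppose this is done. Let $q$ be a lower bound of the $q_n$, and let
$q\in G_\beta$. Then $p_m\res i_n\in G_\beta$ for all $m$ and $n$. By
(\ref{sup}) and (F3), every $p_m$ is in $G_\beta$. For each task, the value of
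$\dot\xi$ lies in some $N[G_{i_n}]$, so it is below $\delta_N$. By (\ref{sup})
the value $\rho$ of $\dot\rho$ is below $i_n$ for large $n$. A later occurrence
of the task then ensures that $c_\rho(\delta_N)$ meets $D$ inside
$N[G_\beta]$. Thus $q\le p$ and $q$ respects $N$.

For $\alpha=0$ the construction is immediate. In $V[G_{i_n}]$, choose
$p_{n+1}$ as in (iii). By the induction hypothesis on $\beta$, some extension
of $p_{n+1}\res i_{n+1}$ in $B_{i_{n+1}}/G_{i_n}$ respects $N[G_{i_n}]$. Use
(F1) to obtain $q_{n+1}$.

For $\alpha>0$ we verify $(S_\alpha)$ and apply Lemma \ref{stack}. So let $N$
be the union of $\langle t_k:k\in Z\rangle$, as in $(S_\alpha)$. Since
$i<\beta$, the induction hypothesis gives a good model $K$ containing this
stack. By (U1), choose $T\in\U$, $T\subseteq Z$, almost contained in every
member of $\U\cap K$. For $m<\omega$ let
$$u_m=\{N,K\}\cup\bigcup_{k\in T\setminus m}t_k.$$
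This is a good tower of rank at most $\alpha$, derived from a tail of the
stack. We add to the construction names for integers $0=m_0<m_1<\cdots$, and
require that $q_n$ force the following.
\begin{enumerate}
\item[(iv)] $i_n\in\min u_{m_n}$, $G_{i_n}$ respects $u_{m_n}$, and
$p_n\in(\min u_{m_n})[G_{i_n}]$.
\item[(v)] $m_{n+1}$ is determined by $G_{i_n}$, and $p_{n+1}$ respects
$t_k[G_{i_n}]$ for each $k\in T\cap[m_n,m_{n+1})$.
\end{enumerate}
Then $q$ will respect every $t_k$ $(k\in T)$, as required.

For the step from $n$ to $n+1$, work in $V[G]$, where $G=G_{i_n}$ contains
$q_n$. Let $Z'$ be the set of $k\in Z$ such that $k\ge\min(T\setminus m_n)$ and
$G$ respects $t_k$. It includes $T\setminus m_n$. For each finite
$F\subseteq Z'$, Remark \ref{finite} and the induction hypothesis on $\alpha$
give an extension of $p_n$ in $N[G]$ respecting each $t_k[G]$ $(k\in F)$.
Extend it to some $p_F\in N[G]$ performing the $n$th task. Choose
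$e(F)<\omega$ such that $i_{n+1}\in\min t_l$ and $p_F\in(\min t_l)[G]$ for all
$l\in Z'\setminus e(F)$.

We may choose the family of all $(p_F,e(F))$ in $K[G]$. The function $e$ is
coded by a real, so $e\in K$. Take $Y\in\U\cap K$ as in (U2) for the sets
$Y_F=\omega\setminus e(F)$. Fix $k\in T\setminus m_n$ with
$T\setminus k\subseteq Y$, and put
$$F=T\cap[m_n,k],\qquad m_{n+1}=k+1,\qquad p_{n+1}=p_F.$$
Every member of $T$ above $k$ is at least $e(F)$. Hence the least member of the
good tower $u_{m_{n+1}}[G]$ contains $i_{n+1}$ and $p_{n+1}$. By the induction
hypothesis on $\beta$, some extension of $p_{n+1}\res i_{n+1}$ in
$B_{i_{n+1}}/G$ respects this tower. Now (F1) gives $q_{n+1}$.
\end{proof}

\subsection{Systems of models and conditions}

The next lemma chooses a system and a tower together, in the ground model.

\begin{lem}\label{systems}
Let $i\le j\le\beta$, and let $s=(M,g,\bar h)$ be an $i$-system with $j\in M$.
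Let $p\in M\cap B_j$ with $p\res i\in g$, and let $x\in H(\chi)$. Then there
are a $j$-system $s'=(M',g',\bar h')$ extending $s$, with $p\in g'$, and a
tower $t$ at stage $0$, with $x,s\in\min t$, such that the following holds.
Whenever $G_i$ realizes $s$ and respects $t$, some condition in $B_j/G_i$
forces that $G_j$ realizes $s'$.
\end{lem}

\begin{proof}
We use induction on $j$. The case $j=i$ is trivial. Suppose that $j=\rho+1$
with $\rho\ge i$. Apply the induction hypothesis to $\rho$ and $p\res\rho$,
obtaining $s_1$ and $t_1$. Choose a model $N$ containing $s_1$ and $t_1$, and
let $s'$ be given by Condition \ref{cthree} for $s_1$, $p$ and $N$. Put
$t=t_1\cup\{N\}$. If $G_i$ realizes $s$ and respects $t$, then some condition
in $B_\rho/G_i$ forces that $s_1$ is realized. We can find it in $N[G_i]$, and
extend it to respect $N[G_i]$. Condition \ref{cthree} and (F1) finish this
case.

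Now let $j>i$ be a limit. The set $T$ in rule (c) must be chosen after the
stack. We therefore prepare for all of its possible initial segments. For each
finite $F\subseteq\omega$ we define an ordinal $i_F<j$, an $i_F$-system
$s_F=(M_F,g_F,\bar h_F)$, and $p_F\in M_F\cap B_j$ with $p_F\res i_F\in g_F$.
For nonempty $F$ we also define a tower $t_F$. Begin with
$(i_\emptyset,s_\emptyset,p_\emptyset)=(i,s,p)$, and treat the sets $F$ in
increasing order of $\sum_{k\in F}2^k$.

A \emph{task} for $M_F$ is a triple $(A,\rho,\dot D)\in M_F$, where
$A\subseteq B_j$ is dense open, $\rho<j$, and $\dot D$ is a $B_j$-name for a
dense open subset of $\lambda_\rho^{<\omega}$. When $M_F$ is defined, fix an
enumeration of its tasks. Fix also a sequence of pairs $(a_n,b_n)$ of integers,
with $b_n\le n$, in which every pair occurs infinitely often.

Given $F\ne\emptyset$, let $E=F\setminus\{\max F\}$ and $n=|E|$. Let
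$(A,\rho,\dot D)$ be the $a_n$th task for $M_{E'}$, where $E'$ consists of the
first $b_n$ members of $E$. Choose a basic $p_F\le p_E$ in $A\cap M_E$ with
$p_F\res i_E\in g_E$. If $\rho<i_E$, require also that $p_F$ force an initial
segment of $\bar h_E(\rho)$ into $\dot D$. This is possible by the genericity
of $g_E$, and by Lemma \ref{meet} applied in the extension by $g_E$ of the
collapse of $M_E$. Choose $i_F\in M_E\cap j$ above $i_E$ and $\rho$, with
$p_F\in B_{i_F}$ if $\cf j>\omega$. Apply the induction hypothesis to $i_E$,
$i_F$, $s_E$ and $p_F\res i_F$. This gives $s_F$ and $t_F$, and we can require
that $\min t_F$ contain $x$ and all systems and towers defined earlier.

Let $t_k$ be the union of the finitely many $t_F$ with $\max F=k$. By rule (b),
$\langle t_k:k<\omega\rangle$ is a stack. Let $N$ be its union, and let $K$ be
a model containing it. Choose an infinite $T$, with $0\in T$, almost contained
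in every member of $\U\cap K$. Let $F_n$ consist of the first $n$ members of
$T$, and abbreviate the subscript $F_n$ by $n$ in $i_{F_n}$, $s_{F_n}$,
$M_{F_n}$, $g_{F_n}$, $\bar h_{F_n}$ and $p_{F_n}$. Put
$$u_n=\{N,K\}\cup\bigcup_{k\in T\setminus F_n}t_k,\qquad t=u_0.$$
Note that $s_n\in\min u_n$.

Let $M'=\bigcup_nM_n$ and $\bar h'=\bigcup_n\bar h_n$, and let $g'$ be the
filter on $B_j\cap M'$ generated by the $p_n$. Every task for $M'$ was
considered infinitely often. So the $i_n$ are cofinal in $M'\cap j$, and
$s'=(M',g',\bar h')$ is a $j$-system. No $p_n$ is incompatible with a member
of $g$, since $p_n\res i_n\in g_n\supseteq g$. Hence $g\subseteq g'$, and $s'$
extends $s$.

Suppose that $G_i$ realizes $s$ and respects $t$. In $V[G_i]$ we construct
$q_n\in B_{i_n}/G_i$, with $q_0=1$ and $q_{n+1}\res i_n=q_n$, such that $q_n$
forces that $G_{i_n}$ realizes $s_n$ and respects $u_n$. Let $q_n\in G_{i_n}$.
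Since $t_{F_{n+1}}\subseteq u_n$, some $r\in B_{i_{n+1}}/G_{i_n}$ forces that
$s_{n+1}$ is realized. By elementarity we may take
$r\in(\min u_{n+1})[G_{i_n}]$. Extend $r$ to respect the good tower
$u_{n+1}[G_{i_n}]$, and apply (F1).

By (F2) the $q_n$ have a lower bound $q\in B_j/G_i$. It forces that every $s_n$
is realized. For $m\le n$ we have $p_m\res i_n\in g_n$. So by (F3), $q$ forces
every $p_m$ into $G_j$. Thus $q$ forces that $s'$ is realized.
\end{proof}

To finish the proof of Theorem \ref{main}, let $p\in B_\beta$ and let
$A_n\subseteq B_\beta$ $(n<\omega)$ be dense open. Take a model $M$ containing
these objects and $\beta$. Apply Lemma \ref{systems} to $p$ and the $0$-system
$(M,\{1\},\emptyset)$. The trivial filter $G_0$ realizes this system and
respects every tower. So $g'$ has a lower bound, which lies below $p$ and in
every $A_n$. Hence $B_\beta$ is distributive. The last sentence of the theorem
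follows from Lemma \ref{limit} for $i=0$ and towers of rank $0$.

\section{Applications}

\subsection{Generic Bounding}

Assume CH, and let $\kappa$ be an inaccessible limit of Woodin cardinals. We
define a guessing iteration with each $B_\rho\in V_\kappa$ for $\rho<\kappa$.
Given $B_\rho$, let $\nu_\rho$ be the least limit ordinal above $\omega_1$,
$\rho$, all $\lambda_i$ $(i<\rho)$ and the rank of $B_\rho$. Let $\lambda_\rho$
be the least Woodin cardinal above $\nu_\rho$. It remains Woodin in
$V[G_\rho]$. A bookkeeping function, included in $\bar B$, supplies a
$B_\rho$-name for a sequence $\langle x_\delta:\delta<\omega_1\rangle$ with
$x_\delta\subseteq\delta$. We arrange that every such sequence in any
$V[G_i]$, $i<\kappa$, is treated at some stage.

\begin{df}\label{onestep}
In $V[G_\rho]$, let $H=H(\lambda_\rho^+)$. A pair $(X,h)$ is \emph{suitable} if
$X$ is a countable subset of $H$, $\delta=X\cap\omega_1$ is an ordinal,
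$h\colon\omega\to X\cap\lambda_\rho$, and
\begin{enumerate}
\item[(a)] $x_\delta=\tau[h]\cap\delta$ for some
$\tau\subseteq\lambda_\rho^{<\omega}\times\omega_1$ in $X$;
\item[(b)] for each $i\in X\cap\rho$, $c_i(\delta)$ meets every dense open
subset of $\lambda_i^{<\omega}$ which belongs to $X$.
\end{enumerate}
A condition in $Q_\rho$ is a sequence
$\langle(X_\delta,h_\delta):\delta\in d\rangle$ of suitable pairs, where $d$ is
a closed bounded subset of $\omega_1$, $X_\delta\cap\omega_1=\delta$, and the
$X_\delta$ are increasing and continuous. The order is end-extension. We let
$B_{\rho+1}$ be the completion of $B_\rho*\dot Q_\rho$. If $\delta$ is in the
domain $C_\rho$ of the generic sequence, then $c_\rho(\delta)=h_\delta$.
Otherwise $c_\rho(\delta)$ is constantly $0$.
\end{df}

We verify the hypotheses of Theorem \ref{main} by induction on $\rho$. So fix
$\rho$. By that theorem, $B_\rho$ is distributive and every element of
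$H(\chi)^{V[G_\rho]}$ belongs to a good model. Write $Q$, $\nu$, $\lambda$ for
$Q_\rho$, $\nu_\rho$, $\lambda_\rho$. Until Lemma \ref{checkthree} we work in
$V[G_\rho]$.

\begin{lem}\label{enlarge}
Let $N$ be a good model. There are $a_l\in H$ and $\mu_l\in N$ $(l<\omega)$,
and a function $h$, such that the following hold.
\begin{enumerate}
\item The $N(a_l)$ increase to a good model $N'$ with $\delta_{N'}=\delta_N$.
\item $h$ is generic over $N'$, and $(N'\cap H,h)$ is suitable.
\item If $K\subseteq N$ is a model containing $\mu_l$, then
$K(a_l)\cap\omega_1=\delta_K$, and $K(a_l)$ is good if $K$ is.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\delta=\delta_N$, and apply Lemma \ref{absorb} to a real coding $\delta$
and $x_\delta$. By Lemma \ref{measure}, $K(a_l)\cap V_\nu=K\cap V_\nu$ for each
$K$ as in (3). Since $V_\nu$ includes $\omega_1$, $\rho$ and each
$\mathcal{P}(\lambda_i^{<\omega})$ $(i<\rho)$, this gives (1) and (3). The set
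$x_\delta$ lies in a generic extension of the collapse of $N'$. Carry the
generic function and a name for $x_\delta$ back to $N'$, obtaining $h$ and the
$\tau$ required in Definition \ref{onestep}(a). Clause (b) holds because $N'$
is good.
\end{proof}

If $N$ contains a condition, we can extend that condition by appending
$(N'\cap H,h)$. It follows that $C_\rho$ is a club and that the generic sets
$X_\delta$ cover $H$. So $Q$ adds a map from $\omega_1$ onto $H$, and Condition
\ref{cone} holds. This map has a further consequence. Suppose that $K'$ is
generated by a model $K$ and some elements of $H$, that
$\delta_{K'}=\delta_K$, and that $G=G_{\rho+1}$ respects $K'$. Then $K[G]$ and
$K'[G]$ have the same countable ordinals, and so the same intersection with
$H$. Hence $K[G]=K'[G]$, and therefore
\begin{equation}\label{down}
\text{a condition which respects $K'$ also respects $K$.}
\end{equation}

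Suppose that $N'$ is a good model, $h$ is generic over $N'$, and
$(N'\cap H,h)$ is suitable. Let $\delta=\delta_{N'}$. A \emph{task} for $N'$ is
a triple $(A,i,\dot D)\in N'$, where $A\subseteq Q$ is dense open, $i\le\rho$,
and $\dot D$ is a $Q$-name for a dense open subset of $\lambda_i^{<\omega}$. A
condition \emph{performs} it if it belongs to $A$ and forces into $\dot D$ an
initial segment of $c_i(\delta)$, or of $h$ in case $i=\rho$. By Lemma
\ref{meet}, any condition in $N'$ has an extension in $N'$ performing a given
task.

\begin{lem}\label{bound}
In this situation, a descending sequence in $Q\cap N'$ which performs every
task has a lower bound which respects $N'$ and forces $c_\rho(\delta)=h$.
\end{lem}

\begin{proof}
By density, the union of the sequence has domain cofinal in $\delta$, and the
union of its sets $X_{\delta'}$ is $N'\cap H$. So appending $(N'\cap H,h)$
gives a condition. It forces $N'[G_{\rho+1}]\cap V[G_\rho]=N'$, and the tasks
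ensure that $N'[G_{\rho+1}]$ is good.
\end{proof}

\begin{lem}
$Q$ is tower-proper.
\end{lem}

\begin{proof}
Rank $0$ follows from Lemmas \ref{enlarge} and \ref{bound} and
(\ref{down}). By induction and Lemma \ref{stack}, it remains to verify
$(S_\alpha)$ for $\alpha>0$. Fix $\langle t_k:k\in Z\rangle$, $N$ and $p$ as
there, and apply Lemma \ref{enlarge} to $N$.

Given $r\in Q\cap N'$, choose $l$ with $r\in N(a_l)$. Choose $e(r)<\omega$ so
that $\mu_l\in\min t_k$ and $r\in(\min t_k)(a_l)$ for all
$k\in Z\setminus e(r)$. For these $k$, Lemmas \ref{lift} and \ref{enlarge} show
that $t_k(a_l)$ is a good tower of rank below $\alpha$. By Remark \ref{finite}
and (\ref{down}), for each finite $F\subseteq Z\setminus e(r)$ some extension
of $r$ in $N'$ respects every $t_k$ $(k\in F)$.

We build two descending sequences in alternation. List the tasks for $N'$ in
type $\omega$. Put $r_0=r_1=p$ and $m_0=e(p)$. At step $n$ we have
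$e(r_n)\le m_n$. Choose $m_{n+1}>\max\{m_n,e(r_{n+1})\}$. Then choose
$r_{n+2}\le r_n$ in $N'$ which respects $t_k$ for all
$k\in Z\cap[m_n,m_{n+1})$ and performs task number $\lfloor n/2\rfloor$.

For one $\varepsilon\in\{0,1\}$, the set
$$Y=Z\cap\bigcup_{n<\omega}[m_{2n+\varepsilon},m_{2n+\varepsilon+1})$$
belongs to $\U$. Apply Lemma \ref{bound} to
$\langle r_{2n+\varepsilon}:n<\omega\rangle$. The resulting condition respects
each $t_k$ $(k\in Y)$, and it respects $N$ by (\ref{down}).
\end{proof}

\begin{lem}\label{checkthree}
Condition \ref{cthree} of Theorem \ref{main} holds at $\rho$.
\end{lem}

\begin{proof}
Work in $V$, with $s=(M,g,\bar h)$, $p$ and $N$ as in that condition. Put
$\delta=\delta_M$, and let $\bar g$ be the image of $g$ under the collapse of
$M$. Apply Lemma \ref{absorb} to $M$ and a real coding both $\bar g$ and an
enumeration of $N\cap\mathcal{P}(\delta)$. This gives $M'\supseteq M$ with
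$M'\cap V_\nu=M\cap V_\nu$. By the choice of $\nu$, $(M',g,\bar h)$ is still a
$\rho$-system.

Let $P$ be the collapse of $M'$, and $\bar\lambda$ the image of $\lambda$. Some
generic extension of $P$ by $\bar\lambda^{<\omega}$ contains $\bar g$ and every
member of $N\cap\mathcal{P}(\delta)$. The filter $\bar g$ is $P$-generic for a
forcing of size less than $\bar\lambda$. So by the factor lemma for collapses
\cite[Chapter 26]{J}, this extension has the form $P[\bar g][h^*]$, where
$h^*\colon\omega\to\bar\lambda$ is generic over $P[\bar g]$. Let
$h\colon\omega\to M'\cap\lambda$ correspond to $h^*$.

Apply Lemma \ref{meet} repeatedly in $P[\bar g]$, to the images of $h$ and of
the members of $\bar h$. We obtain an $M'$-generic filter
$g'\supseteq g\cup\{p\}$ on $B_{\rho+1}$ such that
$s'=(M',g',\bar h\cup\{(\rho,h)\})$ is a $(\rho+1)$-system.

Suppose that $G_\rho$ realizes $s$ and respects $N$. Then $M'[G_\rho]$ is a good
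model with collapse $P[\bar g]$, and $h$ is generic over it. By CH and
distributivity,
$$x_\delta\in N[G_\rho]\cap\mathcal{P}(\delta)=N\cap\mathcal{P}(\delta)
\subseteq P[\bar g][h^*].$$
Thus $(M'[G_\rho]\cap H,h)$ is suitable. The filter induced on
$Q\cap M'[G_\rho]$ by $g'$ is generated by a descending sequence performing
every task. The lower bound given by Lemma \ref{bound} forces that $s'$ is
realized.
\end{proof}

\begin{thrm}\label{con}
Let $\kappa$ be an inaccessible limit of Woodin cardinals. Then there is a
semi-proper, $(\omega,\infty)$-distributive, $\kappa$-c.c.\ forcing of size
$\kappa$ which forces CH, $\kappa=\omega_2$ and Generic Bounding.
\end{thrm}

\begin{proof}
After adding a Cohen subset of $\omega_1$ we may assume CH. By Theorem
\ref{main} and the lemmas above, $B_\kappa$ is semi-proper and distributive, so
it preserves CH. Its proper initial segments have size less than $\kappa$, and
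direct limits are taken on a stationary set. So it is $\kappa$-c.c. It
collapses each $\lambda_\rho$, so $\kappa$ becomes $\omega_2$.

In $V[G_\kappa]$, fix $\langle x_\delta:\delta<\omega_1\rangle$. By the chain
condition it is treated at some stage $\rho$. Each dense open
$D\subseteq\lambda_\rho^{<\omega}$ belongs to $V[G_\eta]$ for some
$\eta\in(\rho,\kappa)$. By Definition \ref{onestep}(b) at stage $\eta$,
$c_\rho(\delta)$ meets $D$ for all large $\delta\in C_\eta$.

Fix a bijection $e\colon\omega_1\to\lambda_\rho$. Let
$\langle\tau_\xi:\xi<\omega_1\rangle$ list the subsets of
$\lambda_\rho^{<\omega}\times\omega_1$ in $V[G_\rho]$. For club many $\delta$,
the range of $c_\rho(\delta)$ is contained in $e[\delta]$, and
$x_\delta=\tau_{\xi_\delta}[c_\rho(\delta)]\cap\delta$ for some
$\xi_\delta<\delta$. For these $\delta$, put
$h_\delta=\langle\xi_\delta\rangle^\frown(e^{-1}\circ c_\rho(\delta))$. Let
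$$\tau=\{(\langle\xi\rangle^\frown s,\zeta):(e\circ s,\zeta)\in\tau_\xi\}.$$
Then (G2) holds. Given a dense open $D\subseteq\omega_1^{<\omega}$, apply the
previous paragraph to each set
$\{e\circ s:\langle\xi\rangle^\frown s\in D\}$. The diagonal intersection of
the resulting clubs gives (G1).
\end{proof}

\subsection{Regular subalgebras}

Given $h_\delta$ $(\delta<\omega_1)$ as in Generic Bounding, write
$T_s=\{\delta:s\subseteq h_\delta\}$ for $s\in\omega_1^{<\omega}$.

\begin{thrm}\label{regular}
Generic Bounding implies that every subset of $\mathbb{B}$ of size $\aleph_1$
is contained in a regular subalgebra of size $\aleph_1$.
\end{thrm}

\begin{proof}
Given $S_\xi\subseteq\omega_1$ $(\xi<\omega_1)$, apply Generic Bounding to
$x_\delta=\{\xi<\delta:\delta\in S_\xi\}$. Let $\mathbb{A}$ be generated by the
classes of the $S_\xi$ and the $T_s$.

Each stationary $S$ has a \emph{reduction}, meaning an $s$ such that
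$S\cap T_{s'}$ is stationary for all $s'\supseteq s$. For otherwise the set of
$s$ with $S\cap T_s$ nonstationary is dense open, and then (G1) and Fodor's
lemma show that $S$ is nonstationary.

Fix $\xi$. For a dense open set of $s$, either $(s',\xi)\in\tau$ for some
$s'\subseteq s$, or $(s',\xi)\notin\tau$ for all $s'$ comparable with $s$. By
(G2), such a $T_s$ is contained in or disjoint from $S_\xi$ modulo $\NS$. It
follows that for each $a\in\mathbb{A}$, a dense open set of $s$ have
$[T_s]\le a$ or $[T_s]\wedge a=0$.

Now let $\mathcal{A}$ be a maximal antichain of $\mathbb{A}$, and let $S$ be
stationary, with reduction $s$. Choose $a\in\mathcal{A}$ compatible with
$[T_s]$. A reduction of $[T_s]\wedge a$ is comparable with $s$. Extend both to
some $s'$ with $[T_{s'}]\le a$ or $[T_{s'}]\wedge a=0$. The first alternative
must hold. Since $S\cap T_{s'}$ is stationary, $[S]$ is compatible with $a$.
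\end{proof}

\begin{cor}\label{sharp}
Suppose that there is a measurable cardinal above an inaccessible limit of
Woodin cardinals. Then in a forcing extension CH holds, there is a measurable
cardinal, and the regular subalgebras are cofinal in
$[\mathbb{B}]^{\aleph_1}$. In no model of CH with a measurable cardinal are
they stationary there.
\end{cor}

\begin{proof}
The first statement follows from Theorems \ref{con} and \ref{regular}, as small
forcing preserves measurability. For the second, let $\mathcal{A}$ be a maximal
antichain of $\mathbb{B}$. For club many subalgebras $\mathbb{A}$ of size
$\aleph_1$, $\mathcal{A}\cap\mathbb{A}$ is maximal in $\mathbb{A}$. If one of
them is regular, then $\mathcal{A}\subseteq\mathbb{A}$. So stationarity implies
that $\NS$ is saturated. With a measurable cardinal this refutes CH, by
\cite[Theorem 3.17]{W}.
\end{proof}

\begin{cor}
If $\kappa$ is supercompact, then $\NS$ is presaturated in the model of Theorem
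\ref{con}. In that model, every countable sequence of ordinals added by
$\mathbb{B}$ is added by a regular subalgebra of size $\aleph_1$.
\end{cor}

\begin{proof}
Let $\eta\ge\kappa$, and let $\mathcal{S}\subseteq[\eta]^\omega$ be
semistationary in $V[G_\kappa]$. Let $j\colon V\to M$ witness that $\kappa$ is
$\eta^\omega$-supercompact. Then $j(\bar B)$ extends $\bar B$. In
$M[G_\kappa]$, every model at stage $\kappa$ is good, by the proof of Theorem
\ref{con}. So by Theorem \ref{main} the tail $j(B_\kappa)/G_\kappa$ is
semi-proper there. It keeps $\mathcal{S}$ semistationary and collapses $\eta$
to $\omega_1$. After forcing with the tail we can lift $j$, and
$j(\mathcal{S})\cap[j[\eta]]^\omega$ is semistationary. By elementarity,
$\mathcal{S}$ reflects in $V[G_\kappa]$ to a set of size $\aleph_1$ including
$\omega_1$.

This reflection principle implies that every stationary set preserving forcing
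is semi-proper \cite[Chapter XIII]{Shf}, which in turn implies that $\NS$ is
presaturated \cite{U}. Given a name for a countable sequence of ordinals,
presaturation says that densely many conditions are compatible with only
$\aleph_1$ members of the antichains deciding it. Apply Theorem \ref{regular}
to those members.
\end{proof}

\subsection{Bounding, Suslin Bounding and club guessing}

\emph{Suslin Bounding} \cite{LS} says that if $A\subseteq\omega^\omega$ is
universally Baire and $f\colon\omega_1\to A$, then there is a tree $T$ on
$\omega\times\omega_1$ with $A=p[T]$ such that
$f(\delta)\in p[T\res(\omega\times\delta)]$ for club many $\delta$.

\begin{thrm}\label{consequences}
Assume Generic Bounding.
\begin{enumerate}
\item Bounding holds.
\item If CH holds, then so does Suslin Bounding.
\item For every ladder system $\langle x_\delta:\delta<\omega_1$ limit$\rangle$
there is a club $C$ such that $x_\delta\setminus C$ is infinite for club many
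$\delta$.
\end{enumerate}
\end{thrm}

\begin{proof}
In each part we apply Generic Bounding to a sequence of sets $x_\delta$. Let
$X\prec H(\chi)$ be countable and contain all the relevant objects. Let
$\bar X$ be its collapse, and let $\delta=\delta_X$. By (G1), $h_\delta$ is
generic over $\bar X$, and by (G2), $x_\delta\in\bar X[h_\delta]$.

(1) Given $f\colon\omega_1\to\omega_1$, let $x_\delta\subseteq\omega$ code a
wellordering of type $f(\delta)$, for $\delta\ge\omega$. Then $f(\delta)$ is
countable in $\bar X[h_\delta]$, so $f(\delta)<o.t.(X\cap\omega_2)$. Take a
continuous increasing chain $\langle X_\alpha:\alpha<\omega_1\rangle$ of such
models, whose union meets $\omega_2$ in an ordinal $\gamma$. The function
$\alpha\mapsto o.t.(X_\alpha\cap\gamma)$ is canonical for $\gamma$, and it
dominates $f$ on a club.

(2) By \cite{FMW} there are trees $S,S'$, with $A=p[S]$, which project to
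complements after forcing with $\omega_1^{<\omega}$. Let $x_\delta$ code
$f(\delta)$. By elementarity, $f(\delta)$ is in the projection of the image of
$S$ or of $S'$ in $\bar X$. Since $f(\delta)\notin p[S']$, we get
$f(\delta)\in p[S\cap X]$. By CH, choose a chain as in (1) whose union $Y$
contains every real. Then $p[S\cap Y]=A$. Transfer $S\cap Y$ to a tree on
$\omega\times\omega_1$ by a bijection between the ordinals of $Y$ and
$\omega_1$. For club many $\alpha$ the ordinals of $X_\alpha$ correspond to
$\alpha$, so this tree is as required.

(3) If $T_s$ is stationary, then by (G2) there are arbitrarily large
$\zeta<\omega_1$ such that $(s',\zeta)\in\tau$ for some $s'$ comparable with
$s$. In $\omega_1$ steps, choose a set $E$ containing uncountably many such
$\zeta$ for each such $s$, always taking the new ordinal above the supremum of
the previous ones. Then $E$ is disjoint from some club $C$. For $\xi<\omega_1$,
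let $D_\xi$ be the set of $s$ such that either $T_s$ is nonstationary, or
$(s',\zeta)\in\tau$ for some $s'\subseteq s$ and $\zeta\in E\setminus\xi$. It
is dense open.

Let $X$ contain $E$, and let $\xi<\delta=\delta_X$. Then $h_\delta$ meets
$D_\xi$ at some $s\in X$. As $\delta\in T_s$, the set $T_s$ is stationary. So
there is a witness $\zeta\in X\cap E\setminus\xi$, and $\zeta\in x_\delta$.
Hence $x_\delta\cap E$ is cofinal in $\delta$.
\end{proof}

Theorems \ref{con} and \ref{consequences} together give the following.

\begin{cor}
If there is an inaccessible limit of Woodin cardinals, then in a semi-proper
extension with no new countable sequences of ordinals, CH, Bounding and Suslin
Bounding hold, and there is no club guessing sequence on $\omega_1$.
\end{cor}

\begin{thebibliography}{99}

\bibitem{ALM} D. Asper\'o, P. Larson and J. T. Moore, \emph{Forcing axioms and
the Continuum Hypothesis}, Acta Math. 210 (2013), 1--29.

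\bibitem{DD} O. Deiser and D. Donder, \emph{Canonical functions, non-regular
ultrafilters and Ulam's problem on $\omega_1$}, J. Symbolic Logic 68 (2003),
713--739.

\bibitem{EN} T. Eisworth and P. Nyikos, \emph{First countable, countably
compact spaces and the continuum hypothesis}, Trans. Amer. Math. Soc. 357
(2005), 4269--4299.

\bibitem{FMW} Q. Feng, M. Magidor and W. H. Woodin, \emph{Universally Baire
sets of reals}, in Set Theory of the Continuum, Springer, 1992, 203--242.

\bibitem{J} T. Jech, \emph{Set Theory}, third edition, Springer, 2003.

\bibitem{LS} P. Larson and S. Shelah, \emph{Bounding by canonical functions,
with CH}, J. Math. Log. 3 (2003), 193--215.

\bibitem{Li1} A. Lietz, \emph{An iteration theorem for $\omega_1$-preserving
forcings}, arXiv:2403.09018.

\bibitem{Li2} A. Lietz, \emph{Forcing ``$\NS$ is $\omega_1$-dense'' from large
cardinals}, arXiv:2403.09020.

\bibitem{MS} D. A. Martin and J. R. Steel, \emph{Iteration trees}, J. Amer.
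Math. Soc. 7 (1994), 1--73.

\bibitem{N1} I. Neeman, \emph{Optimal proofs of determinacy}, Bull. Symbolic
Logic 1 (1995), 327--339.

\bibitem{N2} I. Neeman, \emph{Determinacy in $L(\mathbb{R})$}, in Handbook of
Set Theory, Springer, 2010.

\bibitem{Sh253} S. Shelah, \emph{Iterated forcing and normal ideals on
$\omega_1$}, Israel J. Math. 60 (1987), 345--380.

\bibitem{Shf} S. Shelah, \emph{Proper and Improper Forcing}, second edition,
Springer, 1998.

\bibitem{Sh656} S. Shelah, \emph{NNR revisited} (later versions with M.
Golshani), arXiv:math/0003115.

\bibitem{U} T. Usuba, \emph{Bounded dagger principles}, Math. Log. Q. 60
(2014), 266--272.

\bibitem{VAS} M. Viale, G. Audrito and S. Steila, \emph{A Boolean algebraic
approach to semiproper iterations}, arXiv:1402.1714.

\bibitem{W} W. H. Woodin, \emph{The Axiom of Determinacy, Forcing Axioms, and
the Nonstationary Ideal}, de Gruyter, 1999.

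\end{thebibliography}

\end{document}
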